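\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\tr}{Tr}
\def\CC{{\cal C}}
\def\F{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\proof{{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-2mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the normality criterion\\ for cyclotomic schemes over Galois rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evdokimov and Ponomarenko proved that a cyclotomic scheme over a Galois ring of odd characteristic, other than
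a field, is normal if and only if the group defining it is pure. We give a short elementary proof of this theorem
and of their sufficient condition of normality over an arbitrary finite local ring. Schur rings are not used:
their role is taken by a comparison of coefficients in one polynomial over the residue field.
\end{abstract}

\section{Introduction}
Let $K$ be a group of units of a finite commutative ring $R$ with identity. The {\it cyclotomic scheme}
$\CC=\cyc(K,R)$ is the partition of $R\times R$ in which the class of a pair $(x,y)$ is determined by the
set $K(y-x)$. Thus $\aut(\CC)$ consists of the permutations $f$ of $R$ such that
\begin{equation}\label{aut}
f(x)-f(y)\in K(x-y),\qquad x,y\in R.
\end{equation}
No other fact about association schemes will be needed; for the general theory of these schemes see~\cite{GC}.

When $R$ is a field and $K\ne R^\times$, the theorem of Carlitz and McConnel \cite{C,M} says that every such $f$
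belongs to the group $\AGaL_1(R)$ of the mappings $x\mapsto a\sigma(x)+b$ with $a\in R^\times$, $b\in R$ and
$\sigma\in\aut(R)$. The same question was settled for $R=\ZZ_n$ in~\cite{EP03} (see \cite{WX} for a recent
application to cyclic codes) and studied for arbitrary rings in~\cite{EP}. We use the terminology of the latter
paper and the numbering of its arXiv version of August 2006.

\begin{definition}
The scheme $\CC$ is {\rm normal} if $\aut(\CC)\le\AGaL_1(R)$. For a local ring $R$, the group $K$ is {\rm pure}
if it contains no set $1+I$ with $I$ a nonzero ideal of~$R$.
\end{definition}

Our aim is a simple proof of the main result of that paper \cite[Theorem~1.4]{EP}.

\begin{theorem}\label{galois}
Let $R=\GR(p^n,r)$ be a Galois ring with $p$ odd and $n\ge 2$, and let $K\le R^\times$. Then
$\cyc(K,R)$ is normal if and only if $K$ is pure.
\end{theorem}

The substantial part is the sufficiency, and we prove it in the general form given in \cite[Theorem~6.2]{EP}.
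Let $R$ be a finite local ring which is not a field, and let $I_0$ be the annihilator of its maximal ideal.

\begin{definition}
A pure group $K\le R^\times$ is {\rm strongly pure} if either $R/I_0$ is a field, or the image of $K$ in $R/I_0$
is strongly pure.
\end{definition}

\begin{theorem}\label{local}
Let $R$ be a finite local commutative ring which is not a field, and let $K\le R^\times$ be strongly pure. Then
$\cyc(K,R)$ is normal. Moreover, an automorphism of this scheme that fixes $0$ and $1$ is determined by its action
on the residue field.
\end{theorem}

The only earlier proof of these theorems known to us is that of~\cite{EP}. It attaches to $\CC$ a Schur ring over
$R^\times$ and analyses this ring by means of the Schur theorem on multipliers and extensions of coherent
configurations. We replace all of this by the following additive counterpart of the Carlitz--McConnel theorem.

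\begin{theorem}\label{trace}
Let $\F$ be a finite field and $g:\F\to\F$ a function such that
$$
\tr\frac{g(x)-g(y)}{x-y}=0\qquad\text{for all distinct }x,y\in\F,
$$
where $\tr$ is the trace to the prime field. Then $g(x)=ax+b$ for some $a,b\in\F$.
\end{theorem}

This statement is implicit in \cite{EP}, since it follows from the results obtained there for the ring $\F[X]/(X^2)$.
We go in the opposite direction. Theorem~\ref{trace} is proved directly, by looking at a single monomial. It implies
that for a pure group an automorphism fixing $0$ and $1$ is determined by its reduction modulo~$I_0$
(Lemma~\ref{rigid}). This gives a functional equation, from which we get both the base and the step of an induction
on $|R|$ (Lemmas~\ref{base} and~\ref{step}).

Several ideas are borrowed. The induction through $R/I_0$, the statement of Lemma~\ref{rigid} (in an equivalent
form) and its use for lifting from $R/I_0$ to $R$ come from the proof of \cite[Theorem~6.1]{EP}. The permutation
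in our proof of necessity is a variant of the one in \cite[Lemma~3.3]{EP}. Comparing coefficients of reduced
polynomials is a classical method in proofs of the Carlitz--McConnel theorem, see \cite{C,M,BL,L}. The additivity
of $g(x)-g(0)$ in Theorem~\ref{trace} could also be derived from the theorem on directions of \cite{BBBSS,B}
(see \cite{XY} for a recent account). Neither that theorem nor the Carlitz--McConnel theorem is used below. The
new points are the direct proofs of Theorem~\ref{trace} and Lemma~\ref{rigid}, and the observation that
Lemma~\ref{rigid} by itself determines the action on the residue field.

Theorem~\ref{trace} is proved in Section~\ref{s2}, the three lemmas in Section~\ref{s3}, and
Theorems~\ref{local} and~\ref{galois} in Section~\ref{s4}. Section~\ref{s5} is not needed for the proofs; it shows in
particular that ``strongly pure'' cannot be replaced by ``pure'' in Theorem~\ref{local}. We assume only basic
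facts on finite fields and finite local rings, for which see~\cite{MD}.
\vspace{2mm}

{\bf Notations.}
For a finite local ring $R$ we write $M$ for its maximal ideal, $\F=R/M$ for its residue field, and $q=p^r$ for the
order of~$\F$, where $p$ is a prime.

If $R$ is not a field, then $0\ne I_0\subset M$. Hence $I_0^2=0$, and $I_0$ is a vector space over~$\F$. For a
nonzero $s\in I_0$ the ideal $Rs=R^\times s\cup\{0\}$ is minimal, and its annihilator is~$M$.

The pointwise stabilizer of $0$ and $1$ in $\aut(\CC)$ is denoted by $G$.

\section{Proof of Theorem~\ref{trace}}\label{s2}
Let $|\F|=q=p^r$, and represent $g$ by a polynomial of degree at most $q-1$. Suppose that its degree is $d+1$ with
$d\ge 1$. Then the polynomial
$$
P(X,Y)=\frac{g(X)-g(Y)}{X-Y}
$$
has total degree $d<q-1$, and every monomial of degree $d$ occurs in it, with the leading coefficient of $g$ as its
coefficient.

Since $\sum_{x\in\F}x^k=0$ for $0\le k<q-1$, we have $\sum_{x\in\F}P(x,y)=0$ for each $y\in\F$. So the equality
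$\tr P(x,y)=0$, assumed for $x\ne y$, holds for $x=y$ as well. Thus the polynomial
$$
P+P^p+\dots+P^{p^{r-1}}
$$
vanishes on $\F^2$, and hence becomes zero after reduction modulo $X^q-X$ and $Y^q-Y$. This reduction subtracts
from each exponent a nonnegative multiple of $q-1$, and does not change~$P$.

Let $p^m$ be the largest power of $p$ not exceeding $d$, and set $i=p^m-1$ and $j=d-i$. The monomial $X^iY^j$ of $P$
must cancel against the reduction of a monomial of $P^t$, where $t$ is a power of $p$ and $1<t<q$. Therefore
\begin{equation}\label{exp}
ti'=i+\alpha(q-1),\qquad tj'=j+\beta(q-1)
\end{equation}
for some nonnegative integers $i',j',\alpha,\beta$ with $i'+j'\le d$. Adding these equalities, we get
\begin{equation}\label{ineq}
(\alpha+\beta)(q-1)\le(t-1)d.
\end{equation}
On the other hand, $t$ divides $q$, so (\ref{exp}) gives $\alpha\equiv i$ and $\beta\equiv j\pmod t$.
If $t\le d$, then $t$ divides $p^m=i+1$, whence $\alpha\ge t-1$. This contradicts (\ref{ineq}) because $q-1>d$.
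If $t>d$, then $i,j<t$, whence $\alpha+\beta\ge i+j=d$. This contradicts (\ref{ineq}) because $q-1>t-1$.\bull

\section{Automorphisms of a cyclotomic scheme: pure case}\label{s3}

\subsection{Two observations.}\label{obs}
Let $f\in\aut(\CC)$. By (\ref{aut}), for any ideal $I$ we have $f(x)\equiv f(y)\pmod I$ if and only if
$x\equiv y\pmod I$. So $f$ induces a permutation of $R/I$. It is an automorphism of the cyclotomic scheme defined
by the image of $K$ in~$R/I$.

Next, for $a\in R^\times$ and $b\in R$ set
$$
f_{a,b}(x)=\frac{f(ax+b)-f(b)}{f(a+b)-f(b)},\qquad x\in R.
$$
The denominator belongs to $Ka$, so $f_{a,b}$ is a permutation satisfying~(\ref{aut}). It fixes $0$ and~$1$, and
hence $f_{a,b}\in G$. Now $f$ is the composition of $f_{1,0}$ with an affine mapping, and the elements of
$\AGaL_1(R)$ fixing $0$ and $1$ are the ring automorphisms. Therefore
\begin{equation}\label{crit}
\CC\text{ is normal}\quad\Leftrightarrow\quad G\le\aut(R).
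\end{equation}

In the rest of this section $R$ is a local ring which is not a field, and $K$ is pure.

\subsection{Reduction modulo $I_0$.}
The following lemma is the only place where Theorem~\ref{trace} is used.

\begin{lemma}\label{rigid}
Two elements of $G$ that induce the same permutation of $R/I_0$ are equal.
\end{lemma}
\proof Let $f\in G$ act trivially on $R/I_0$. Then $f(x)=x+g(x)$ where $g:R\to I_0$ and $g(0)=g(1)=0$, and we have
to show that $g=0$. Set $H=\{s\in I_0:\ 1+s\in K\}$. This is an additive group because $I_0^2=0$, and by purity it
contains no nonzero ideal. From (\ref{aut}) we obtain
\begin{equation}\label{quot}
\frac{g(x)-g(y)}{x-y}\in H\qquad\text{whenever }x-y\in R^\times.
\end{equation}

Let $x\equiv x'\pmod M$. Given $u\in R^\times$, apply (\ref{quot}) to the pairs $(x,y)$ and $(x',y)$ with
$y=x-u^{-1}$, and subtract. Since $MI_0=0$, the result is $u(g(x)-g(x'))\in H$. So $H$ contains the ideal generated by
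$g(x)-g(x')$, whence $g(x)=g(x')$. Thus $g$ can be regarded as a function from $\F$ to~$I_0$, and (\ref{quot}) holds
for all distinct $x,y\in\F$.

Suppose that $g$ takes a value $s\ne 0$. Then $\F s\not\subset H$, so there is an $\F_p$-linear form
$\lambda:I_0\to\F_p$ that vanishes on $H$ but not on $\F s$. By the nondegeneracy of the trace,
$\lambda=\tr\circ\,\ell$ for some $\F$-linear form $\ell:I_0\to\F$, and then $\ell(s)\ne 0$. Due to (\ref{quot}),
Theorem~\ref{trace} applies to the function $\ell\circ g$. This function is therefore affine, and it vanishes at
$0$ and~$1$. So it is identically zero, contrary to $\ell(s)\ne 0$.\bull
\vspace{2mm}

Applying the lemma to $f$ and $f_{a,b}$, we obtain a functional equation.

\begin{corollary}\label{func}
Let $f\in G$, $a\in R^\times$ and $b\in R$. If the identity
\begin{equation}\label{eq}
f(ax+b)=\bigl(f(a+b)-f(b)\bigr)f(x)+f(b),\qquad x\in R,
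\end{equation}
holds modulo $I_0$, then it holds in $R$.\bull
\end{corollary}

\subsection{Consequences of the functional equation.}
We use Corollary~\ref{func} first for the mappings $x\mapsto ax+b$ that are trivial modulo~$I_0$, and then for all
affine mappings.

\begin{lemma}\label{base}
Every $f\in G$ induces an automorphism of the field $\F$.
\end{lemma}
\proof Let $s\in I_0$, $s\ne 0$. For $(a,b)=(1,s)$ and for $(a,b)=(1+s,0)$ both sides of (\ref{eq}) are congruent
to $f(x)$ modulo~$I_0$. So (\ref{eq}) holds for these two pairs. The first of them gives
$$
f(x+s)-f(x)=ef(x)+f(s),\qquad x\in R,
$$
where $e=f(1+s)-f(s)-1$. By (\ref{aut}) the left-hand side is always a nonzero element of $Rs$. Taking $x=0$ and
$x=1$, we see that $f(s),e\in Rs$. If $e\ne 0$, then $Re=Rs$, and since $f$ is surjective, the right-hand side
vanishes for some~$x$. Thus $e=0$, and
\begin{equation}\label{add}
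f(x+s)=f(x)+f(s),\qquad x\in R,\ s\in I_0.
\end{equation}
The second pair gives $f(x+sx)=f(1+s)f(x)$. In view of (\ref{add}) this means that
\begin{equation}\label{mul}
f(sx)=f(s)f(x),\qquad x\in R,\ s\in I_0.
\end{equation}
From (\ref{add}) and (\ref{mul}) it follows that for all $x,y\in R$
\begin{align*}
f(s)f(x+y)&=f(sx+sy)=f(s)\bigl(f(x)+f(y)\bigr),\\
f(s)f(xy)&=f(sx)f(y)=f(s)f(x)f(y).
\end{align*}
For $s\ne 0$ the annihilator of $f(s)$ is $M$. So $f$ is additive and multiplicative modulo~$M$.\bull

\begin{lemma}\label{step}
If $f\in G$ induces an automorphism of the ring $R/I_0$, then $f\in\aut(R)$.
\end{lemma}
\proof By Corollary~\ref{func}, identity (\ref{eq}) holds for all $a\in R^\times$ and $b\in R$. For $a=1$ it reads
$$
f(x+b)=c_bf(x)+f(b)\qquad\text{where }c_b=f(1+b)-f(b)\in K.
$$
In particular $f(b+1)=c_1f(b)+1$, and so
$$
c_b=1+(c_1-1)f(b),\qquad b\in R.
$$
As $f$ is surjective, $K$ contains $1+(c_1-1)R$. By purity $c_1=1$. Hence $c_b=1$ for all~$b$, and $f$ is additive.
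For $b=0$ identity (\ref{eq}) reads $f(ax)=f(a)f(x)$, where $a$ is a unit. By additivity this extends to all
$a\in R$, because a non-unit $a$ is the difference of the units $1+a$ and~$1$.\bull

\section{Proof of Theorems~\ref{local} and~\ref{galois}}\label{s4}

\subsection{Proof of Theorem~\ref{local}.}
We use induction on $|R|$. Let $f\in G$, and let $f'$ be the permutation of $R/I_0$ induced by~$f$. Then $f'$ is a ring
automorphism determined by the action of $f$ on~$\F$. Indeed, if $R/I_0$ is a field, then $I_0=M$ and this is
Lemma~\ref{base}. Otherwise it follows from the induction hypothesis for the image of $K$ in $R/I_0$ and
from~(\ref{crit}). Now $f$ is determined by $f'$ (Lemma~\ref{rigid}) and is a ring automorphism (Lemma~\ref{step}).
So the scheme is normal by~(\ref{crit}).\bull

\subsection{Proof of Theorem~\ref{galois}.}
The ideals of $R$ are the $p^iR$. So $I_0=p^{n-1}R$ is the only minimal ideal, and $R/I_0\cong\GR(p^{n-1},r)$.

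Let $K$ be pure. By Theorem~\ref{local} it is enough to check that $K$ is strongly pure. For $n=2$ there is nothing to
check. By induction on~$n$ it remains to show that for $n\ge 3$ the image of $K$ in $R/I_0$ is pure. If it is not, then
for each $a\in R$ the group $K$ contains an element $1+p^{n-2}a'$ with $a'\equiv a\pmod{pR}$. Since $p\ge 3$ and
$n\ge 3$, the binomial formula gives
$$
(1+p^{n-2}a')^p=1+p^{n-1}a.
$$
Thus $K$ contains $1+I_0$, a contradiction.

Conversely, let $K$ not be pure, so that $1+I_0\subset K$. Take a nonzero $s\in I_0$ and define a permutation $f$
of $R$ by
$$
f(x)=\begin{cases}x+s,&\text{if }x\in 2+M,\\ x,&\text{otherwise.}\end{cases}
$$
If $x-y\in M$, then $f(x)-f(y)=x-y$. If $x-y$ is a unit, then
$$
f(x)-f(y)\in x-y+I_0=(x-y)(1+I_0)\subset K(x-y).
$$
As $p$ is odd, $f$ fixes $0$ and $1$. So $f\in G$. However, $f(2)\ne f(1)+f(1)$, and the scheme is not normal
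by~(\ref{crit}).\bull

\section{Remarks}\label{s5}

\subsection{Purity in Lemma~\ref{step}.}
Identity (\ref{eq}) alone does not force additivity. The permutation $f(x)=2x^2-x$ of $\ZZ_8$ fixes $0$ and $1$, and
satisfies $f(x+1)=5f(x)+1$ and $f(ax)=f(a)f(x)$ for odd~$a$. So it normalizes $\AGL_1(\ZZ_8)$, although $f(2)=6$. In
particular, Lemma~2.1 in the arXiv version of~\cite{EP} needs an additional hypothesis. This is why purity is invoked
again in the proof of Lemma~\ref{step}.

\subsection{A pure group with a non-normal scheme.}
It is noted in \cite{EP}, before Theorem~1.3, that no non-normal scheme satisfying the necessary condition of that
theorem was known. Every pure group satisfies this condition, so the following is such an example.

Let $R=\F_2[X]/(X^6)$, and write $x_i$ for the coefficient of $X^i$ in $x\in R$. For a unit $u$ let $Q(u)$ be the
coefficient of $X^4$ in the logarithmic derivative $u'/u$. Then $Q:R^\times\to\F_2$ is a homomorphism, and
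$$
Q(u)=u_1+u_1u_3+u_1u_4+u_2u_3+u_5.
$$
Its kernel $K$ is pure, because $Q(1+X^5)=1$. Consider the additive permutation
$$
f(x)=x+x_2(X^3+X^4+X^5).
$$
By the formula for $Q$ we have $Q(f(u))=Q(u)$, that is $f(u)\in Ku$, for all units~$u$. For a non-unit $x$ we have
$(1+X^5)x=x$, so $Kx=R^\times x$. This set contains $f(x)$, since $f$ preserves the lowest nonzero term. Thus $f\in G$.
But $f$ fixes $X$ and moves $X^2$, so $\cyc(K,R)$ is not normal.

\end{document}
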